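\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Ap}{\mathcal C}
\newcommand{\Rel}{\mathcal R}
\newcommand{\Mon}{\mathcal M}
\newcommand{\Ft}{\mathrm F}
\newcommand{\Dp}{\mathrm{Dp}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\oA}{\overline A}
\newcommand{\oT}{\overline T}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gl}{gl.dim}
\DeclareMathOperator{\Ax}{Axis}

\title{Small Cancellation Theory for Rings\\ beyond the Free Group}
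\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atkarskaya, Kanel-Belov, Plotkin and Rips described the structure of small cancellation quotients of the group algebra of a free group. We prove a structure theorem of the same form for arbitrary groups acting on graphs, under four axioms that cover all of their rings. It yields a Dehn filling theorem for group algebras: if $H$ is hyperbolically embedded in $G$ and an ideal $J$ of $kH$ has no non-zero element supported on a certain finite set, then $kH/J$ embeds in the quotient of $kG$ by $J$, and this quotient has a filtration with explicit graded components. This holds whenever $G$ has no elements of order $\operatorname{char}k$. Without a hypothesis on torsion it fails in every positive characteristic. We also compute the relation bimodule, bound the global dimension, and show that every algebra of countable dimension embeds in a quotient of the group algebra of any acylindrically hyperbolic group.
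\end{abstract}

\tableofcontents

\section{Introduction}

Adding a relation to a group algebra is a more violent operation than adding one to a group. There is no longer a trivial representation to fall back on, and the quotient may be the zero ring. For free groups, the theory of Atkarskaya, Kanel-Belov, Plotkin and Rips~\cite{AKPR} gives conditions under which this does not happen. We address the following question.

\medskip
\centerline{\it Does small cancellation for rings need a free group, or is negative curvature enough?}
\medskip

\noindent
We show that negative curvature is enough, apart from one obstruction that comes from torsion.

\subsection{Motivation, objectives, results}

The main theorem of~\cite{AKPR} concerns an ideal $I$ of the group algebra $kF$ of a free group whose generators satisfy a Compatibility Axiom, a Small Cancellation Axiom and an Isolation Axiom. It provides a filtration of $kF$ such that, within each term, $I$ is spanned by the evident multiples of the relations. Non-triviality of $kF/I$, a basis and a greedy algorithm follow. Atkarskaya~\cite{At} proved that, under further assumptions, these rings are non-amenable and contain free subalgebras. Both papers work with subwords of reduced words, so they are confined to free groups.

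For groups, this restriction was removed long ago. The Dehn filling theorem of Osin~\cite{Os1} and Groves--Manning~\cite{GM} was extended by Dahmani, Guirardel and Osin~\cite[Theorem 2.27]{DGO} to hyperbolically embedded subgroups $H\leqslant G$. It says that $H/N$ embeds in $G/\langle\!\langle N\rangle\!\rangle$ whenever $N\lhd H$ avoids a certain finite set. Hyperbolically embedded subgroups include peripheral subgroups of relatively hyperbolic groups, and they abound in hyperbolic groups, mapping class groups and $\mathrm{Out}(F_n)$. The definition is recalled in Subsection~\ref{ss:hyp}. Our first theorem replaces normal subgroups by arbitrary ideals.

\begin{theorem}\label{t:fill}
Let $\{H_\lambda\}$ be a hyperbolically embedded family of subgroups of a group $G$, and let $\Phi\subseteq G$ be finite. There are finite sets $S_\lambda\subseteq H_\lambda$ with the following property. Let $k$ be a field, let $J_\lambda$ be ideals of $kH_\lambda$ with $J_\lambda\cap kS_\lambda=0$, and put $A_\lambda=kH_\lambda/J_\lambda$. Assume that
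\begin{itemize}
\item[$(\ast)$] $A_\lambda$ is projective as a right $kC$-module for each of the finite groups $C=H_\lambda\cap gH_\mu g^{-1}$, where $\mu\ne\lambda$ or $g\notin H_\lambda$.
\end{itemize}
Let $Q$ be the quotient of $kG$ by the ideal generated by all $J_\lambda$. Then every $A_\lambda$ embeds in $Q$, the set $\Phi$ is linearly independent in $Q$, and the structure Theorems~\ref{t:str} and~\ref{t:tor} hold for $Q$. If all the groups $C$ are trivial, Theorem~\ref{t:gb} holds as well.
\end{theorem}

By Maschke's theorem, $(\ast)$ is automatic in characteristic $0$, and in characteristic $p$ if $G$ has no elements of order $p$. We know of no earlier result of this kind for general ideals. The work of Avramidi and Delzant~\cite{AD} on group rings of groups acting on hyperbolic spaces concerns one-sided ideals.

Theorem~\ref{t:fill} is a special case of an axiomatic theory, whose results are as follows.
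\begin{itemize}
\item Theorem~\ref{t:str} gives a filtration of $kG$ with no unexpected dependencies and describes the graded quotient by tensor products. Theorem~\ref{t:gb} gives a Gr\"obner basis and a greedy algorithm. These extend the main results of~\cite{AKPR}.
\item Theorem~\ref{t:tor} computes $I/I^2$ and all $\Tor_n^{kG}(Q,Q)$, and bounds the global dimension of $Q$. It has no counterpart in~\cite{AKPR}. It is the ring analogue of the results of Sun~\cite{Sun} and Petrosyan--Sun~\cite{PS} on Dehn fillings of groups.
\item Theorem~\ref{t:akpr} shows that every ring of~\cite{AKPR} satisfies our axioms. The filtration we obtain for these rings is similar to the one in~\cite{AKPR}, but not identical.
\end{itemize}
Two applications are given in Subsection~\ref{ss:app}. Group algebras of acylindrically hyperbolic groups are SQ-universal among algebras. Imposing a polynomial relation of large degree on an element of a torsion-free hyperbolic group gives an algebra with a basis that depends only on the degree.

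One would like to drop $(\ast)$, since the theorem for groups needs no such hypothesis. This is impossible: by Theorem~\ref{t:counter}, in every positive characteristic a virtually free group has arbitrarily deep fillings equal to the zero ring. One would also like to perform fillings one after another, each much deeper than the previous one. Proposition~\ref{p:iter} shows that this fails too, already for cyclic subgroups of a free group. We do not develop an iterated theory here.

\subsection{Overview of the work}

We keep the strategy of~\cite{AKPR} and change its combinatorial basis. There, a word is measured by the size of a minimal covering and by its number of virtual members. A replacement does not increase this pair, and the words reached without decreasing it are parametrized by a tensor product.

Here the subgroups that carry the relations fix vertices of a graph, called apices. The size of a minimal covering becomes a distance in this graph. A virtual member becomes an apex at which \emph{all} geodesics between two given vertices make a wide turn. The use of all geodesics is what makes the method work. If every geodesic from $x$ to $z$ passes through $y$, then the set of directions from $x$ to $z$ \emph{equals} the set of directions from $x$ to $y$. So a replacement at one member does not disturb the other members at all, even though hyperbolicity is only a coarse property. This exactness resembles the strong projection axiom of~\cite{BBFS}.

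Stabilizers of neighbouring members may intersect, and the tensor products are then taken over the group algebras of the intersections. As in Cohn's work on amalgamated products of rings~\cite{Co}, they are controlled by a flatness condition. It takes the place of the Isolation Axiom.

\subsection{Route map of the paper}

In {\bf Section~\ref{s:ax}} we state the axioms. {\bf Section~\ref{s:chart}} contains all the geometry needed for the general theory. In {\bf Section~\ref{s:str}} we prove the Main Lemma and the structure theorem. {\bf Section~\ref{s:gb}} treats the basis and the greedy algorithm, and {\bf Section~\ref{s:tor}} the dependencies among the relations. In {\bf Section~\ref{s:ex}} we verify the axioms for hyperbolic graphs and for the rings of~\cite{AKPR}, and give the applications and counterexamples.

\section{Small cancellation axioms}\label{s:ax}

Throughout, $k$ is a field, algebras and their homomorphisms are unital, and $kZ$ is the linear span of a set $Z$.

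Let a group $G$ act on a connected graph $X$ with path metric $d$. We write $H_z$ for the stabilizer of a vertex $z$. We fix the following data:
\begin{itemize}
\item a vertex $o$ with $H_o=1$;
\item a $G$-invariant set $\Ap$ of vertices, called \emph{apices}, which is disjoint from $Go$ and such that every apex has a neighbour in $Go$;
\item a two-sided ideal $J_c\subseteq kH_c$ for every $c\in\Ap$;
\item a $G$-invariant set of \emph{wide} turns. Here a \emph{turn} is a triple $(a,c,b)$, where $a,b$ are (possibly equal) neighbours of an apex $c$.
\end{itemize}
Put $A_c=kH_c/J_c$. Let $I$ be the ideal of $kG$ generated by all $J_c$, and let $Q=kG/I$. For vertices $x\neq z$, let $\pi_x(z)$ be the set of neighbours of $x$ that lie on a geodesic from $x$ to $z$.

\begin{definition}
The \emph{chart} $\ch(x,z)$ is the set of apices $c\ne x,z$ such that $(a,c,b)$ is wide for all $a\in\pi_c(x)$ and $b\in\pi_c(z)$. Its elements are called \emph{members}. For an apex $c\ne x,z$ put
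\[
D_c(x,z)=\{h\in H_c\mid c\notin\ch(x,hz)\},\qquad \oA_c(x,z)=kH_c/(J_c+kD_c(x,z)).
\]
\end{definition}

The set $D_c(x,z)$ depends only on $\pi_c(x)$ and $\pi_c(z)$. It is invariant under multiplication by $H_x\cap H_c$ on the left and by $H_c\cap H_z$ on the right.

\begin{condition}[Compatibility Axiom]\label{c:comp}
$gJ_cg^{-1}=J_{gc}$ for all $g\in G$ and $c\in\Ap$.
\end{condition}

\begin{condition}[Geodesic Axiom]\label{c:geo}
Every member of $\ch(x,z)$ lies on every geodesic from $x$ to $z$.
\end{condition}

\begin{condition}[Small Cancellation Axiom]\label{c:sc}
$J_c\cap kD_c(x,z)=0$ for all $c\in\Ap$ and $x,z\ne c$.
\end{condition}

\begin{condition}[Flatness Axiom]\label{c:flat}
For distinct apices $c,z$ and any vertex $x\neq c$, the right $k[H_c\cap H_z]$-module $\oA_c(x,z)$ is flat.
\end{condition}

\begin{definition}
The relations are \emph{isolated} if every $H_c$ has a normal subgroup $N_c$ such that $J_c$ is generated by elements of $kN_c$ and $N_c\cap H_z=1$ for all apices $z\ne c$.
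\end{definition}

For instance, the relations are isolated if stabilizers of distinct apices intersect trivially.

\begin{lemma}\label{l:iso}
Isolated relations satisfy Condition~\ref{c:flat}.
\end{lemma}
\begin{proof}
Both $J_c$ and $kD_c(x,z)$ are direct sums of their intersections with the spaces $k[hN_c]$. So $\oA_c(x,z)$ is a direct sum of subspaces indexed by $H_c/N_c$. The group $H_c\cap H_z$ permutes the indices freely, hence the module is free.
\end{proof}

Conditions~\ref{c:comp}--\ref{c:flat} are assumed in Sections~\ref{s:chart}--\ref{s:tor}.

\section{How replacements influence the chart}\label{s:chart}

\begin{lemma}\label{l:cut}
Let $y\neq x,z$ be a vertex on a geodesic from $x$ to $z$.
\begin{enumerate}
\item We have $\pi_x(y)\subseteq\pi_x(z)$, $\pi_z(y)\subseteq\pi_z(x)$ and $\ch(x,z)\subseteq\ch(x,y)\cup\{y\}\cup\ch(y,z)$.
\item If $y$ lies on every geodesic from $x$ to $z$, then $\pi_x(y)=\pi_x(z)$, $\pi_z(y)=\pi_z(x)$ and $\ch(x,y)\cup\ch(y,z)\subseteq\ch(x,z)$.
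\end{enumerate}
\end{lemma}
\begin{proof}
The assertions about directions follow by extending and restricting geodesics.

Let $c\in\ch(x,z)$, $c\ne y$. By Condition~\ref{c:geo}, $c$ lies on a geodesic through $y$, say between $x$ and $y$. Then $\pi_c(y)\subseteq\pi_c(z)$, so $c\in\ch(x,y)$. This proves (1).

For (2), let $c\in\ch(x,y)$. Then $c$ lies on a geodesic from $x$ to $y$. Hence every geodesic from $c$ to $z$ extends to one from $x$ to $z$, and so it contains $y$. Thus $\pi_c(z)=\pi_c(y)$ and $c\in\ch(x,z)$. The case $c\in\ch(y,z)$ is symmetric.
\end{proof}

Number the pairs of integers $(r,s)$ with $0\leqslant s\leqslant r$ by $0,1,2,\dots$ in lexicographic order. The \emph{level} $f(z)$ of a vertex $z$ is the number of the pair
\[
\bigl(d(o,z),\,|\ch(o,z)|\bigr).
\]

Fix $z$ and list the members $c_1,\dots,c_m$ of $\ch(o,z)$ by increasing distance from $o$. Put $c_0=o$, $c_{m+1}=z$. By Lemma~\ref{l:cut}, $\ch(c_i,c_j)=\{c_{i+1},\dots,c_{j-1}\}$ for $i<j$. For $1\leqslant i\leqslant m$ we write
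\begin{gather*}
H_i=H_{c_i},\qquad J_i=J_{c_i},\qquad C_i=H_{c_i}\cap H_{c_{i+1}},\\
D_i=D_{c_i}(c_{i-1},c_{i+1})=D_{c_i}(o,z),\qquad E_i=H_i\setminus D_i,\qquad \oA_i=kH_i/(J_i+kD_i),
\end{gather*}
and we put $C_0=1$. Note that $1\in E_i$ and $C_{i-1}D_iC_i=D_i$. For a tuple $(h_i)\in H_1\times\dots\times H_m$ put $g_i=h_1\cdots h_i$ and $g_0=1$. The tuple is called \emph{upper} if all $h_i\in E_i$, and \emph{lower} otherwise.

\begin{lemma}\label{l:tuple}
If $(h_i)$ is upper, then $f(g_mz)=f(z)$ and $\ch(o,g_mz)=\{g_{i-1}c_i\mid 1\leqslant i\leqslant m\}$, listed in this order. If $(h_i)$ is lower, then $f(g_mz)<f(z)$.
\end{lemma}
\begin{proof}
Put $c_0'=o$, $c_i'=g_{i-1}c_i$ and $z'=c_{m+1}'=g_mz$. Then
\[
(c_i',c_{i+1}')=g_i(c_i,c_{i+1}),\qquad (c_{i-1}',c_i',c_{i+1}')=g_{i-1}(c_{i-1},c_i,h_ic_{i+1}).
\]
Hence $d(o,z')\leqslant d(o,z)$ and $\ch(c_i',c_{i+1}')=\varnothing$. Moreover, $c_i'\in\ch(c_{i-1}',c_{i+1}')$ if and only if $h_i\in E_i$.

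Suppose the tuple is lower. If $d(o,z')<d(o,z)$, we are done. Otherwise the $c_i'$ lie in this order on a geodesic from $o$ to $z'$. By Lemma~\ref{l:cut}(1), $\ch(o,z')\subseteq\{c_1',\dots,c_m'\}$, and $c_i'\in\ch(o,z')$ implies $c_i'\in\ch(c_{i-1}',c_{i+1}')$. So the chart has fewer than $m$ members.

Suppose the tuple is upper. We show by descending induction that $d(c_i',z')=d(c_i,z)$ and $\ch(c_i',z')=\{c_{i+1}',\dots,c_m'\}$. This is clear for $i=m$. If it holds for some $i\geqslant1$, then $\pi_{c_i'}(z')=\pi_{c_i'}(c_{i+1}')$ by Lemma~\ref{l:cut}(2). Since $h_i\in E_i$, we get $c_i'\in\ch(c_{i-1}',z')$. Condition~\ref{c:geo} and Lemma~\ref{l:cut} give the claim for $i-1$.
\end{proof}

A \emph{replacement} is a transition $z\mapsto hz$ with $h\in H_c$ and $c\in\ch(o,z)$. By Lemma~\ref{l:tuple}, it does not increase the level, and it preserves the level exactly when $c\in\ch(o,hz)$. Replacements that preserve the level generate an equivalence relation on vertices. Its equivalence classes are called simply \emph{classes}.

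\begin{lemma}\label{l:class}
The class of $z$ is $E_1\cdots E_mz$. Two upper tuples $(h_i)$, $(h_i')$ give the same vertex if and only if $h_i'=u_{i-1}^{-1}h_iu_i$ for some $u_i\in C_i$, $0\leqslant i\leqslant m$.
\end{lemma}
\begin{proof}
For an upper tuple, the replacements of $g_mz$ at the member $g_{i-1}c_i$ are exactly the changes of the $i$-th entry. This gives the first claim. If two upper tuples give the same vertex, they give the same ordered chart. Then $u_i=g_i^{-1}g_i'$ fixes $c_i$ and $c_{i+1}$, and $h_i'=u_{i-1}^{-1}h_iu_i$. The converse is clear.
\end{proof}

\section{The structure of $Q$ as a vector space: filtration, grading and tensor products}\label{s:str}

\subsection{The filtration}

It is useful to treat $kG$ together with certain induced modules. A \emph{graded module} is a left $kG$-module $P=\bigoplus_{z\in Go\cup\Ap}P_z$ such that $gP_z=P_{gz}$ for all $g,z$, and $J_cP_c=0$ for all apices $c$. The main example is $P=kG$ with $P_{wo}=kw$. Put
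\[
\Ft_nP=\bigoplus_{f(z)\leqslant n}P_z,\qquad \Dp_nP=\sum_{f(z)\leqslant n}\ \sum_{c\in\ch(o,z)}J_cP_z .
\]
Then $\Dp_nP\subseteq\Ft_nP$ by Lemma~\ref{l:tuple}. For $P=kG$, we call the elements $pw$ with $c\in\ch(o,wo)$ and $p\in J_c$ \emph{layouts}. They are the expected dependencies.

\begin{lemma}\label{l:lay}
If $p\in J_c$ and $f(hz)\leqslant n$ for all $h\in\supp p$, then $pP_z\subseteq\Dp_nP$. Consequently, $IP=\bigcup_n\Dp_nP$.
\end{lemma}
\begin{proof}
We may assume $p\ne0$ and $z\ne c$. By Condition~\ref{c:sc}, $c\in\ch(o,hz)$ for some $h\in\supp p$. Then $pP_z=(ph^{-1})P_{hz}\subseteq\Dp_nP$. Finally, $IP=\sum_cJ_cP$ by Condition~\ref{c:comp}.
\end{proof}

\subsection{Tensor products. The Main Lemma}

In the next lemma, tensor products of submodules stand for their images in $M\otimes_RW$.

\begin{lemma}\label{l:lin}
Let $R$ be a ring and $M$ a flat right $R$-module. Let $J,D\subseteq M$ be submodules such that $J\cap D=0$ and $M/(J+D)$ is flat. Let $K',L'$ be submodules of a left $R$-module $W$. Then
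\[
(J\otimes W+M\otimes K')\cap(D\otimes W+M\otimes L')=J\otimes L'+D\otimes K'+M\otimes(K'\cap L').
\]
\end{lemma}
\begin{proof}
The inclusion $\supseteq$ is clear. Let $y=j+a=l+b$, where $j\in J\otimes W$, $a\in M\otimes K'$, $l\in D\otimes W$ and $b\in M\otimes L'$. Put $W_0=W/(K'+L')$. Since $M/(J+D)$ is flat, $(J\otimes W_0)\oplus(D\otimes W_0)$ embeds in $M\otimes W_0$. The images of $j$ and $l$ there coincide, so both vanish. Hence $j=j_1+j_2$ and $l=l_1+l_2$, with $j_1\in J\otimes K'$, $j_2\in J\otimes L'$, $l_1\in D\otimes K'$, $l_2\in D\otimes L'$. Now
\[
y-j_2-l_1=j_1+a-l_1=l_2+b-j_2
\]
lies in $(M\otimes K')\cap(M\otimes L')$. This equals $M\otimes(K'\cap L')$ because $M$ is flat.
\end{proof}

Choose a vertex $z$ in each class $\kappa\subseteq Go\cup\Ap$, and use the notation of Section~\ref{s:chart} for it. Put
\[
T_\kappa=kH_1\otimes_{kC_1}\cdots\otimes_{kC_{m-1}}kH_m\otimes_{kC_m}P_z,\qquad
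\oT_\kappa=\oA_1\otimes_{kC_1}\cdots\otimes_{kC_{m-1}}\oA_m .
\]
For $m=0$ this means $T_\kappa=P_z$ and $\oT_\kappa=k$. By Condition~\ref{c:flat}, tensoring with $\oT_\kappa$ is a composition of exact functors. So $\oT_\kappa$ is a flat right $kC_m$-module. Let $\mu\colon T_\kappa\to P$ be multiplication.

\begin{lemma}[\textbf{Main Lemma}]\label{l:main}
$\Dp_nP\cap\Ft_{n-1}P=\Dp_{n-1}P$.
\end{lemma}
\begin{proof}
Let $\kappa$ be a class of level $n$. We use three subspaces of $T_\kappa$:
\begin{itemize}
\item $K_\kappa$ is spanned by the tensors whose $i$-th entry lies in $J_i$ for some $i$;
\item $L_\kappa$ is spanned by the tensors whose $j$-th entry lies in $D_j$ for some $j$;
\item $K^0_\kappa$ is spanned by the tensors having both properties, with $i\neq j$.
\end{itemize}
We have $K_\kappa\cap L_\kappa=K_\kappa^0$. Indeed, this follows by adding the factors $kH_m,\dots,kH_1$ to $P_z$ one at a time. At each step we apply Lemma~\ref{l:lin} with $R=kC_i$, $M=kH_i$, $J=J_i$ and $D=kD_i$. Its hypotheses are Conditions~\ref{c:sc} and~\ref{c:flat}; note that $C_m=1$ if $z\in Go$.

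The space $T_\kappa$ is the direct sum of $L_\kappa$ and $kE_1\otimes\dots\otimes kE_m\otimes P_z$. By Lemma~\ref{l:tuple}, $\mu(L_\kappa)\subseteq\Ft_{n-1}P$. By Lemma~\ref{l:class}, $\mu$ maps the second summand isomorphically onto $P_\kappa=\bigoplus_{z'\in\kappa}P_{z'}$.

For $p\in J_i$ we have
\begin{equation}\label{e:conj}
h_1\cdots h_{i-1}\,p\,h_{i+1}\cdots h_m=(g_{i-1}pg_{i-1}^{-1})\,g_{i-1}h_{i+1}\cdots h_m ,
\end{equation}
and the first factor on the right lies in $J_{g_{i-1}c_i}$. So Lemmas~\ref{l:tuple} and~\ref{l:lay} give $\mu(K_\kappa)\subseteq\Dp_nP$ and $\mu(K^0_\kappa)\subseteq\Dp_{n-1}P$. Applied to upper tuples, \eqref{e:conj} also shows that $J_cP_{z'}\subseteq\mu(K_\kappa)$ for $z'\in\kappa$ and $c\in\ch(o,z')$. Therefore
\begin{equation}\label{e:dp}
\Dp_nP=\Dp_{n-1}P+\sum_{\kappa\text{ of level }n}\mu(K_\kappa).
\end{equation}

Suppose $y=y'+\sum\mu(y_\kappa)$ lies in $\Ft_{n-1}P$, where $y'\in\Dp_{n-1}P$ and $y_\kappa\in K_\kappa$. The component of $y$ in $P_\kappa$ vanishes, so $y_\kappa\in L_\kappa$. Hence $y_\kappa\in K_\kappa^0$ and $y\in\Dp_{n-1}P$.
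\end{proof}

\subsection{The grading}

We filter $P/IP$ by the images of the spaces $\Ft_nP$, and write $\Gr_n(P/IP)$ for the successive quotients.

\begin{theorem}\label{t:str}
For every graded module $P$ and every $n$, we have $IP\cap\Ft_nP=\Dp_nP$, and multiplication induces an isomorphism
\[
\bigoplus_{\kappa\text{ of level }n}\oT_\kappa\otimes_{kC_m}P_z\ \cong\ \Gr_n(P/IP).
\]
In particular, $I\cap\Ft_n(kG)$ is spanned by the layouts $pw$ with $f(wo)\leqslant n$, and
\[
\Gr_n(Q)\cong\bigoplus_{\kappa\subseteq Go\text{ of level }n}\oA_1\otimes_{kC_1}\cdots\otimes_{kC_{m-1}}\oA_m .
\]
\end{theorem}
\begin{proof}
An element of $IP\cap\Ft_nP$ lies in some $\Dp_{n'}P$ by Lemma~\ref{l:lay}. The Main Lemma lowers $n'$ to $n$. Hence $\Gr_n(P/IP)=\Ft_nP/(\Ft_{n-1}P+\Dp_nP)$. By~\eqref{e:dp}, this is $\bigoplus_\kappa T_\kappa/(K_\kappa+L_\kappa)$. Each summand equals $\oT_\kappa\otimes P_z$ by right exactness of the tensor product.
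\end{proof}

\begin{corollary}\label{c:emb}
The elements $w\in G$ with $\ch(o,wo)=\varnothing$ are linearly independent in $Q$; in particular, $Q\ne0$. Every $A_c$ embeds in $Q$, and $Q$ is a flat right $A_c$-module.
\end{corollary}
\begin{proof}
A vertex $z$ with empty chart forms a class by itself and contributes the summand $P_z$. For $P=kG$ this gives the first claim.

For the second, we may conjugate and assume that $c$ is adjacent to $o$, so that $\ch(o,c)=\varnothing$. Take $P=kG\otimes_{kH_c}A_c$, graded by $P_{gc}=g\otimes A_c$. Then $P/IP=Q$, and $P_c=A_c$ embeds in it. The isomorphisms of Theorem~\ref{t:str} are right $A_c$-linear. Each $\oT_\kappa\otimes_{kC_m}P_z$ is flat over $A_c$, because $\oT_\kappa$ is flat over $kC_m$ and $P_z$ is free over $A_c$. Flatness passes to extensions and to increasing unions.
\end{proof}

\section{Construction of a basis. Greedy algorithm}\label{s:gb}

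By Theorem~\ref{t:str}, lifts of bases of the spaces $\oT_\kappa$, $\kappa\subseteq Go$, form a basis of $Q$. For isolated relations we can say more.

Given a well-ordering of $G$, consider the following \emph{greedy algorithm}. It receives a non-zero $y\in kG$ and asks for a layout with the same highest monomial. If there is one, it subtracts a multiple of that layout so as to cancel this monomial, and repeats. Otherwise it stops. As in~\cite{AKPR}, the question is answered by a black box.

\begin{theorem}\label{t:gb}
If the relations are isolated, then $G$ has a well-ordering refining the level for which the layouts form a Gr\"obner basis of $I$. That is, the elements of $G$ that are not highest monomials of layouts form a basis of $Q$. Every branch of the greedy algorithm stops, and it stops at $0$ if and only if the input lies in $I$.
\end{theorem}
\begin{proof}
Consider the class of $z=wo$. The group $C_1\times\dots\times C_{m-1}$ acts on tuples as in Lemma~\ref{l:class}. Its action on tuples of cosets $(h_iN_{c_i})$ is free: if $(u_i)$ fixes such a tuple, then $u_1\in N_{c_1}\cap C_1=1$, then $u_2=1$, and so on. Choose a tuple of cosets $(Y_i)$ in each orbit. The class becomes a disjoint union of \emph{blocks}
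\[
(E_1\cap Y_1)\cdots(E_m\cap Y_m)\,w,
\]
and within each block the factorization is unique. Correspondingly, $\oT_\kappa$ is the direct sum over the blocks of the spaces
\[
\bigotimes\nolimits_k\ k[E_i\cap Y_i]/J_i'.
\]
Here $J_i'$ is obtained from $J_i\cap kY_i$ by deleting the terms in $D_i$.

Well-order the blocks of each level and the sets $E_i\cap Y_i$. Order $G$ by level, then by block, then lexicographically. Call $h_1\cdots h_mw$ \emph{normal} if no $h_i$ is the highest monomial of an element of $J_i'$. By Theorem~\ref{t:str}, the normal elements form a basis of $Q$. By~\eqref{e:conj}, every other element is the highest monomial of a layout.

Thus any element of $G$ is congruent modulo $I$ to a combination of normal elements that are not larger. It follows that the highest monomial of a non-zero element of $I$ is never normal, and so the algorithm cannot stop at such an element. Each step lowers the highest monomial and preserves the coset modulo $I$. The theorem follows.
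\end{proof}

\section{Dependencies among the relations}\label{s:tor}

For $t\geqslant-1$ consider the right ideal $I_t=\sum_{f(c)\leqslant t}J_c\,kG$. The union of these right ideals is $I$. The next statement plays the role of the Cohen--Lyndon property.

\begin{proposition}\label{p:cl}
Let $\kappa$ run over the classes of apices of level $t$, and let $c$ be the chosen vertex of $\kappa$. Multiplication induces an isomorphism of right $kG$-modules
\[
\bigoplus_\kappa\oT_\kappa\otimes_{kC_m}J_c\,kG\ \longrightarrow\ I_t/I_{t-1}.
\]
\end{proposition}
\begin{proof}
We have $g_mJ_c\,kG=J_{g_mc}\,kG$, and this lies in $I_{t-1}$ if the tuple is lower. An entry from $J_i$ also gives an element of $I_{t-1}$, by~\eqref{e:conj}, since $d(o,g_{i-1}c_i)<d(o,c)$. So the map is well defined. It is surjective by Lemma~\ref{l:class}.

To prove injectivity, we first describe $\Gr(kG/I_{t-1})$. Repeat Section~\ref{s:str} for $P=kG$, with $J_b$ replaced by $0$ for all apices $b$ of level at least $t$. Lemma~\ref{l:lin} still applies, since $kE_i$ is free over $kC_i$. Condition~\ref{c:comp} is now needed only to compare the ideals at $c_i$ and $g_{i-1}c_i$ in~\eqref{e:conj}. Lemma~\ref{l:tuple}, applied to the vertex $c_i$, gives $f(g_{i-1}c_i)\leqslant f(c_i)$, with equality for upper tuples. So the three inclusions deduced from~\eqref{e:conj} remain true. Hence $\Gr_n(kG/I_{t-1})$ is given by the formula of Theorem~\ref{t:str}, with $kE_i$ in place of $\oA_i$ whenever $f(c_i)\geqslant t$.

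Consider a class in $Go$ whose charts have a member of level $t$. For exactly one chosen apex $c$, it contains a vertex $wo$ whose chart has the form $c_1,\dots,c_m,c,c_{m+2},\dots,c_r$. Its contribution to the graded space is $\oT_\kappa\otimes_{kC_m}kZ$, where $Z=E_{m+1}\cdots E_rw$. By Lemma~\ref{l:class}, $Z$ consists of the elements of the class that have $c$ in their chart. Thus $\Gr_n(kG/I_{t-1})$ has the direct summand
\[
\bigoplus_\kappa\oT_\kappa\otimes_{kC_m}kG_{c,n},\qquad G_{c,n}=\{w\in G\mid f(wo)=n,\ c\in\ch(o,wo)\}.
\]

Suppose $J_c\neq0$. By Condition~\ref{c:sc}, every coset $H_cw$ has elements with $c$ in their chart. By Lemma~\ref{l:tuple}, these are exactly its elements of maximal level. Let $W_{c,n}$ be the sum of the spaces $J_cw$ over the cosets of maximal level $n$. Then $J_c\,kG=\bigoplus_nW_{c,n}$. Deleting the terms outside $G_{c,n}$ is a left $kC_m$-linear map $W_{c,n}\to kG_{c,n}$, which is injective by Condition~\ref{c:sc}. It remains injective after tensoring with the flat module $\oT_\kappa$.

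Our map sends $\oT_\kappa\otimes W_{c,n}$ into the $n$-th term of the filtration of $kG/I_{t-1}$, and the induced map to $\Gr_n$ is the injection just described. Looking at the largest $n$ that occurs in a non-zero element of the domain, we conclude that its image is non-zero.
\end{proof}

\begin{theorem}\label{t:tor}
Let $c$ run over representatives of the orbits of apices. For every left $Q$-module $V$ and every $n\geqslant1$, the natural map
\[
\bigoplus_cQ\otimes_{A_c}\Tor_n^{kH_c}(A_c,V)\ \longrightarrow\ \Tor_n^{kG}(Q,V)
\]
is an isomorphism. In particular,
\[
I/I^2\cong\bigoplus_cQ\otimes_{A_c}J_c/J_c^2\otimes_{A_c}Q .
\]
The left global dimensions satisfy
\[
\gl Q\leqslant\sup_c\max\{\gl kG,\ \gl kH_c+1,\ \gl A_c\}.
\]
\end{theorem}
\begin{proof}
Write $\Theta_j(\cdot)=\Tor_j^{kG}(\cdot,V)$ for $j\geqslant0$. For every apex $z$ put
\[
P_z=\Theta_j(J_z\,kG)\cong\Tor_j^{kH_z}(J_z,V)\cong\Tor_{j+1}^{kH_z}(A_z,V).
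\]
For $j=0$, the last isomorphism uses $J_zV=0$. Left multiplication makes $P=\bigoplus_zP_z$ a graded module. For $n=j+1$, the domain of the map in the theorem is $P/IP$, and its target is $\Theta_j(I)$.

The inclusions $J_z\,kG\subseteq I_t$ define a map $\Ft_tP\to\Theta_j(I_t)$. We claim that it kills $\Dp_tP$. Let $f(z)\leqslant t$, $b\in\ch(o,z)$ and $p\in J_b$. The map $J_z\,kG\to I_t$, $y\mapsto py$, extends to $kG$, since $f(b)<t$. The map $\Theta_j(J_z\,kG)\to\Theta_j(kG)$ is zero. So $pP_z$ is killed, as claimed.

By Theorem~\ref{t:str}, we obtain compatible maps $\alpha_t\colon\Ft_t(P/IP)\to\Theta_j(I_t)$. Since $\oT_\kappa$ is flat, Proposition~\ref{p:cl} gives
\[
\Theta_j(I_t/I_{t-1})\cong\bigoplus_\kappa\oT_\kappa\otimes_{kC_m}P_z\cong\Gr_t(P/IP).
\]
This is the isomorphism induced by $\alpha_t$, because all the maps involved come from multiplication. In particular, $\Theta_j(I_t)\to\Theta_j(I_t/I_{t-1})$ is onto for every $j$. So the long exact sequence breaks into short exact sequences. By the five lemma and induction on $t$, every $\alpha_t$ is an isomorphism. Passing to the limit proves the first claim. The case $n=1$, $V=Q$ is the second.

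Finally, we work in the derived category of left $Q$-modules. There are exact triangles
\[
K\to Q\otimes^{\mathbf L}_{kG}V\to V,\qquad K_c\to Q\otimes^{\mathbf L}_{kH_c}V\to Q\otimes_{A_c}V,
\]
in which $K$ and $K_c$ are the truncations carrying the homology in positive degrees. Since $Q$ is flat over $A_c$, the first claim says that $\bigoplus_cK_c\to K$ is a quasi-isomorphism. For any $Q$-module $V'$ we get exact sequences
\begin{gather*}
\prod\nolimits_c\Ext_Q^{n-1}(K_c,V')\to\Ext^n_Q(V,V')\to\Ext^n_{kG}(V,V'),\\
\Ext^{n-1}_{kH_c}(V,V')\to\Ext_Q^{n-1}(K_c,V')\to\Ext^n_{A_c}(V,V').
\end{gather*}
They give the bound.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Groups acting on hyperbolic graphs}\label{ss:hyp}

Suppose that $X$ is hyperbolic. Choose an integer $\delta\geqslant1$ such that geodesic triangles are $\delta$-thin: two points of a triangle with the same image in its comparison tripod are at distance at most $\delta$. For neighbours $a,b$ of $c$, the \emph{angle} $\angle_c(a,b)\in[0,\infty]$ is their distance in the graph $X\setminus\{c\}$. Estimates of the following kind are standard, see for example~\cite{Da}.

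\begin{lemma}\label{l:angle}
Let $a\in\pi_c(x)$ and $b\in\pi_c(z)$. If some geodesic from $x$ to $z$ avoids $c$, then $\angle_c(a,b)\leqslant8\delta+2$. If $x=z$, then $\angle_c(a,b)\leqslant3\delta$.
\end{lemma}
\begin{proof}
Take geodesics $[c,x]$ through $a$ and $[c,z]$ through $b$, and a geodesic $[x,z]$ avoiding $c$. Let $x',z'$ be the points of the first two at distance $\delta+1$ from $c$. If a geodesic is shorter than that, take its endpoint instead. A path of length at most $\delta$ starting at distance $\delta+1$ from $c$ avoids $c$.

If the Gromov product $(x|z)_c$ is at least $\delta+1$, then $d(x',z')\leqslant\delta$, and the angle is at most $3\delta$. Otherwise $x'$ and $z'$ are joined to points $x'',z''\in[x,z]$ by paths of length at most $\delta$ that avoid $c$. Since $d(x'',z'')\leqslant4\delta+2$, the angle is at most $8\delta+2$. If $x=z$ in this second case, then $d(c,x)\leqslant\delta$, and the angle is at most $2\delta$.
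\end{proof}

\begin{corollary}
Let the wide turns be those of angle greater than $8\delta+2$. Then Condition~\ref{c:geo} holds. Condition~\ref{c:sc} holds if, for all non-zero $p\in J_c$ and all neighbours $a,b$ of $c$, some $h\in\supp p$ satisfies $\angle_c(a,hb)>14\delta+2$. \qed
\end{corollary}

We recall the definition from~\cite{DGO}. Let $G$ be generated by a set $Y$ together with subgroups $H_\lambda$. Let $\Gamma$ be the Cayley graph for the alphabet $Y\sqcup\bigsqcup_\lambda H_\lambda$. Define the distance between two elements of $H_\lambda$ using only paths in $\Gamma$ that avoid the $H_\lambda$-labelled edges between elements of $H_\lambda$. The family $\{H_\lambda\}$ is \emph{hyperbolically embedded} if, for some $Y$, the graph $\Gamma$ is hyperbolic and all balls for these distances are finite.

\begin{proof}[Proof of Theorem~\ref{t:fill}]
Let $X$ have vertex set $G\sqcup\Ap$, where $\Ap=\bigsqcup_\lambda G/H_\lambda$. Join $g$ to $gy$ for $y\in Y$, and to every $gH_\lambda$. This graph is quasi-isometric to $\Gamma$, hence hyperbolic. The sets
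\[
B_\lambda(r)=\{h\in H_\lambda\mid\angle_{H_\lambda}(1,h)\leqslant r\}
\]
are finite. Put $o=1$ and $J_{gH_\lambda}=gJ_\lambda g^{-1}$. Condition~\ref{c:comp} holds.

Choose a geodesic from $1$ to each element of $\Phi$. Let $S^0_\lambda$ consist of $B_\lambda(8\delta+2)$ and the elements $a^{-1}b$ for all turns $(a,gH_\lambda,b)$ made by these geodesics. Declare a turn $(a,gH_\lambda,b)$ wide if $a^{-1}b\notin S^0_\lambda$. Condition~\ref{c:geo} follows from Lemma~\ref{l:angle}, and the elements of $\Phi$ have empty charts. Put
\[
S_\lambda=B_\lambda(3\delta)\,S^0_\lambda\,B_\lambda(3\delta).
\]
Let $c=gH_\lambda$, $a\in\pi_c(x)$ and $b\in\pi_c(z)$. Lemma~\ref{l:angle} gives
\begin{equation}\label{e:D}
a^{-1}D_c(x,z)\,b\subseteq S_\lambda .
\end{equation}
Since $a^{-1}J_cb=J_\lambda$, Condition~\ref{c:sc} follows.

For distinct apices $c,z$, the group $C=H_c\cap H_z$ acts freely on the finite set $\pi_c(z)$, so it is finite. The algebra $kC$ is self-injective and finite-dimensional. Hence the free right $kC$-module $kD_c(x,z)$ is injective. It embeds in $A_c$, so $\oA_c(x,z)$ is isomorphic to a direct summand of $A_c$. By $(\ast)$ it is projective, and Condition~\ref{c:flat} holds. Now apply Corollary~\ref{c:emb} and Theorems~\ref{t:str}--\ref{t:tor}.
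\end{proof}

\subsection{Two applications}\label{ss:app}

A group is acylindrically hyperbolic if and only if it has a proper infinite hyperbolically embedded subgroup~\cite{Os2}. Such groups are SQ-universal~\cite{DGO}; for hyperbolic groups see~\cite{Ol}. The same is true of their group algebras.

\begin{corollary}
Let $G$ be acylindrically hyperbolic and let $k$ be any field. Every non-zero $k$-algebra $R$ of at most countable dimension embeds in a quotient of $kG$.
\end{corollary}
\begin{proof}
First we embed $R$ in a finitely generated algebra, by a well-known device. Let $r_0,r_1,\dots$ span $R$. Write a free $R$-module $W$ of countably infinite rank as $\bigoplus_{n\geqslant0}W_n$ with $W_n\cong W$. Take an $R$-isomorphism $\iota\colon W\to W_0$ and an $R$-linear map $s$ carrying each $W_n$ isomorphically onto $W_{n+1}$. Let $\iota',s'$ be their left inverses, and let $\rho$ act on $W_n$ as $r_n$. Then $\iota'(s')^n\rho s^n\iota=r_n$. So $R$ lies in an algebra $R'$ with five generators. The algebra $R''=M_2(R')$ contains $R$ and is generated by seven invertible elementary matrices $u_1,\dots,u_7$.

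By~\cite[Theorem 6.14]{DGO}, $G$ has a hyperbolically embedded subgroup $H=F\times K$, where $K$ is finite and $F$ is free on $x_1,\dots,x_7$. The set provided by Theorem~\ref{t:fill} lies in $S\times K$ for some finite $S\subseteq F$. Choose a homomorphism $\psi$ from $F$ to a finite group $\overline F$ that is injective on $S$, and let $e=|\overline F|$. Let $\varphi(x_i)\in M_e(R'')$ be the matrix of an $e$-cycle with one entry $1$ replaced by $u_i$. Then $\varphi(x_i^e)=u_i\cdot\mathrm{Id}$.

Let $A_0$ be the image of $kF$ in $M_e(R'')\otimes k\overline F$ under $g\mapsto\varphi(g)\otimes\psi(g)$. The set $S$ is linearly independent in $A_0$, and the images of the $x_i^e$ generate a copy of $R''$. The quotient $A_0\otimes kK$ of $kH$ satisfies $(\ast)$, because all finite subgroups of $H$ lie in $K$. Theorem~\ref{t:fill} applies.
\end{proof}

The next result is analogous to the flatness of Hecke algebras of polygonal Fuchsian groups, proved by Etingof and Rains~\cite{ER}.

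\begin{corollary}
Let $G$ be a torsion-free hyperbolic group, and let $g\ne1$ not be a proper power. For every sufficiently large $n$ there is a subset of $G$ that is a basis of $kG/(p(g))$ for all fields $k$ and all polynomials $p$ of degree $n$ with $p(0)\neq0$. The minimal polynomial of $g$ in this algebra is $p$, up to a scalar.
\end{corollary}
\begin{proof}
The subgroup $\langle g\rangle$ is hyperbolically embedded~\cite[Corollary 2.9]{DGO}, and all $C_i$ are trivial. Take $n$ so large that the set $S_\lambda$ of Theorem~\ref{t:fill} lies among $n$ consecutive powers of $g$. Any $n$ consecutive powers form a basis of $k\langle g\rangle/(p(g))$. By~\eqref{e:D}, each $D_i$ lies in a set $\Delta_i$ of $n$ consecutive powers of a generator of $H_i$. Then $\Delta_i\setminus D_i$ is a basis of $\oA_i$, whatever $k$ and $p$ are. Apply Theorem~\ref{t:str} and Corollary~\ref{c:emb}.
\end{proof}

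\subsection{Small cancellation quotients of the group algebra of a free group}

We recall what is needed from~\cite[Section 2]{AKPR}. Let $F$ be a free group, $\Rel\subseteq kF\setminus\{0\}$ a set of relations, and $\Mon$ the set of their monomials. Certain words in $\Mon$, including $1$, are called small pieces. Both $\Mon$ and the set of small pieces are closed under taking subwords. Let $\Lambda(w)\leqslant\infty$ be the least number of small pieces with product $w$.
\begin{itemize}
\item[(R1)] (Compatibility.) $\Rel$ is closed under non-zero scalars. It is also closed under multiplication, on either side, by a letter that cancels with some monomial of the relation.
\item[(R2)] (\cite[Lemma 2.1]{AKPR}.) Let $w$ be a monomial of $p\in\Rel$ that is not a small piece. If $aw$ and $wb$ are reduced words in $\Mon$, then $apb\in\Rel$.
\item[(R3)] (Small Cancellation.) Every non-zero element of the linear span of $\Rel$ has a monomial $w$ with $\Lambda(w)>\tau$.
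\end{itemize}
Two words are \emph{linked} if they are joined by a sequence of words with $\Lambda\geqslant\tau-2$, in which any two consecutive words are monomials of one relation. The right-sided Isolation Axiom is the following statement, and the left-sided one is its mirror image.
\begin{itemize}
\item[(R4)] Let $m_1\ne m_2$ be linked, and let $a\in\Mon$ with $\Lambda(a)\geqslant\tau-2$. Assume that each $m_ia$ is reduced and not in $\Mon$, and that $m_i$ is a maximal occurrence of a word of $\Mon$ in it. Let $s_ia$ be the maximal occurrence containing $a$. Assume that $s_1ar_1$ and $s_2ar_2$ are linked for some small pieces $r_i$ such that $ar_i$ is a reduced word in $\Mon$. Then $m_1s_1^{-1}\ne m_2s_2^{-1}$.
\end{itemize}
In~\cite{AKPR} it is assumed that $\tau\geqslant10$. The argument below only uses $\tau\geqslant3$.

\begin{theorem}\label{t:akpr}
Let $\Rel$ satisfy the Compatibility Axiom, the Small Cancellation Axiom and one of the Isolation Axioms of~\cite{AKPR}. Then the ideal generated by $\Rel$ is the ideal $I$ of a system of isolated relations for $F$ satisfying Conditions~\ref{c:comp}--\ref{c:flat}. In particular, Theorems~\ref{t:str}--\ref{t:tor} apply, and $\gl kF/I\leqslant\sup_c\max\{2,\gl A_c\}$.
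\end{theorem}

\begin{proof}
We work in the Cayley tree of $F$. An oriented segment $[u,v]$ has label $u^{-1}v$. Call it \emph{legal} if its label is in $\Mon$, and \emph{rigid} if, in addition, the label is not a small piece. A segment with $n$ disjoint rigid subsegments has $\Lambda\geqslant n$.

We use three standard facts. Every segment of the minimal invariant subtree of a non-trivial subgroup lies on the axis of an element of that subgroup. Elements whose axes share an end commute. No non-trivial element is conjugate to its inverse.

\paragraph{$1^{\mathrm o}$ Regular and singular relations.}
Consider all elements $q=gpg'$, with $p\in\Rel$ and $g,g'\in F$, such that $1\in\supp q$. By (R1) and (R3), $q$ has at least two monomials. Put
\[
\Omega_q=\{(u,v)\mid u^{-1}qv\in\Rel\}.
\]
Call $q$ \emph{regular} if $(u,v),(u',v),(u,v')\in\Omega_q$ implies $(u',v')\in\Omega_q$ whenever $u'$ is adjacent to $u$ and $v'$ is adjacent to $v$. Otherwise call it \emph{singular}.

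Let $q$ be regular, and view $\Omega_q$ as a subgraph of the product of two trees. Along a path in $\Omega_q$, steps in different coordinates can be interchanged. So each component is a product $U\times V$ of subtrees. For $h\in\supp q$, (R1) connects $(u,v)$ to $(hv,v)$ and to $(u,h^{-1}u)$. Hence $hV=U$. Taking $h=1$, we see that $U=V$ and that $U$ is invariant under $\supp q$. So $U$ contains the axis of every non-trivial $h\in\supp q$, and there is only one component. Thus $\Omega_q=U_q\times U_q$. All segments of $U_q$ are legal, and (R2) gives:
\begin{itemize}
\item[(a)] A legal segment that has a rigid subsegment in $U_q$ lies in $U_q$.
\end{itemize}

Let $q$ be singular. Then there are $p=u^{-1}qv\in\Rel$ and letters $x,y$ with $x^{-1}p,\ py\in\Rel$ and $x^{-1}py\notin\Rel$. By (R1), no monomial of $py$ begins with $x$, and no monomial of $x^{-1}p$ ends with $y^{-1}$. So a monomial $m$ of $p$ that begins with $x$ or ends with $y^{-1}$ satisfies $m=x=y^{-1}$. Any other monomial of $p$ is a small piece, by (R2). By (R3), $x=y^{-1}$ and $p=\alpha x+\sum\alpha_jm_j$, where the $m_j$ are small pieces and $x$ is not.

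Applying (R3) to $x^{-1}p$, we see that $x^{-1}$ is not a small piece either. Hence no $m_j$ involves $x^{\pm1}$. By (R2), $x^{-1}m_jx^{-1}\notin\Mon$. By (R1), the conjugate $(x^{-1}m_1)(x^{-1}p)(x^{-1}m_1)^{-1}$ lies in $\Rel$. If there were a second word $m_2$, this conjugate would have a monomial beginning with $x^{-1}m_1x^{-1}$. Therefore, up to a scalar,
\begin{equation}\label{e:sing}
p=x-\alpha m,\qquad x^{-1}mx^{-1}\notin\Mon,
\end{equation}
where $m$ is a small piece and $x^{\pm1}$ are not. Let $\ell_q$ be the axis of $h=umx^{-1}u^{-1}$. Its label has period $xm^{-1}$, and its stabilizer is $\langle h\rangle$. Up to a unit of $k\langle h\rangle$, we have $q=1-\alpha h$.

\paragraph{$2^{\mathrm o}$ The apices.}
We introduce three kinds of apices $c$, each with a subtree $T_c$. In each case $H_c$ is the stabilizer of $c$.
\begin{itemize}
\item A \emph{regular} apex is a tree $U$ of the form $U_q$. Here $T_c\subseteq U$ is the minimal $H_c$-invariant subtree, and $J_c$ is generated by all $q$ with $U_q=U$. Let $\Sigma_c$ be the union of their supports, and let $N_c=\langle\Sigma_c\rangle$. The set $\Sigma_c$ is invariant under inversion and under conjugation by $H_c$. The ideal $J_c$ is spanned by the elements $qh$, $h\in H_c$, so $u^{-1}J_cv$ lies in the span of $\Rel$ for $u,v\in U$. In particular, $T_c$ has a rigid segment.
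\item A \emph{singular} apex is a line $T_c=\ell_q$, with $J_c=(q)$ and $N_c=H_c$.
\item Every edge not yet covered by these trees $T_c$ is an apex, with $T_c$ equal to this edge, $H_c=N_c=1$ and $J_c=0$.
\end{itemize}
We establish three properties of these trees.
\begin{itemize}
\item[(b)] If $c=U$ and $U'$ are regular apices and $U'$ contains a rigid segment $\sigma$ of $T_c$, then $U=U'$.
\end{itemize}
Take $z\in H_c$ whose axis contains $\sigma$ in the positive direction. By (a), this axis lies in $U'$. Every vertex of $U$ or $U'$ is the end of a legal segment that begins with some $z^{-n}\sigma$. By (a), it lies in both trees.

\begin{itemize}
\item[(c)] If $c=U$ is regular and $q$ is singular, then $T_c\cap\ell_q$ has no rigid segment.
\end{itemize}
Let $\sigma$ be such a segment. By~\eqref{e:sing}, it suffices to find two $x$-edges of $\ell_q$ in $U$. If $\sigma$ has no $x$-edge, then $m^{-1}$ is not a small piece. Since $xm^{-1},m^{-1}x\in\Mon$, (R2) gives $xm^{-1}x\in\Mon$, and (a) provides the two edges.

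Otherwise $T_c$ contains an $x$-edge $e=[u,ux]$ of $\ell_q$. Take $z\in H_c$ whose axis contains $e$ in the positive direction, and put $h=umx^{-1}u^{-1}$. Use (R2) to prolong $x-\alpha m$ along $[z^{-n}u,z^nux]$. The second monomial of the resulting relation shows that $[z^{-n}u,hz^nux]$ is legal. The repelling end of $z$ differs from the attracting end of $hzh^{-1}$. So for large $n$ this segment begins with $z^{-n}e$ and ends with $hz^ne$. It lies in $U$ by (a), and then $hU=U$ by (b). Hence $U$ contains $e$ and $he$.

\begin{itemize}
\item[(d)] If $q,q'$ are singular and $\ell_{q'}$ contains an $x$-edge of $\ell_q$, then $q$ and $q'$ define the same line and the same ideal.
\end{itemize}
The letters $x^{\pm1}$ cannot occur in a small piece. So the relation~\eqref{e:sing} for $q'$ is $x-\alpha'm'$ or $x^{-1}-\alpha'm'$. In the first case, $\alpha m=\alpha'm'$ by (R3). In the second, $\Rel$ contains $1-\alpha x^{-1}m$ and, by (R2), $x^{-1}m-\alpha'm'm$. Then $\alpha\alpha'm'm=1$ by (R3). Both cases give (d).

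Thus the ideals $J_c$ are well defined and satisfy Condition~\ref{c:comp}. They generate the same ideal as $\Rel$.

\paragraph{$3^{\mathrm o}$ Conditions~\ref{c:geo} and~\ref{c:sc}.}
Let $X$ be the bipartite graph on $F\sqcup\Ap$ in which $u$ is joined to $c$ if $u\in T_c$. Put $o=1$. A segment of $T_c$ is \emph{shared} if it is a point or lies in $T_{c'}$ for some $c'\neq c$. A turn $(u,c,v)$ is wide if $[u,v]$ is not shared. By (b)--(d), shared segments of a regular $T_c$ are labelled by small pieces, and those of a singular $T_c$ contain no $x$-edge.

Fix $c$. For a vertex $\xi\ne c$ of $X$, let $r(\xi)$ be the nearest-point projection of $T_\xi$ to $T_c$, where $T_\xi=\{\xi\}$ for $\xi\in F$. This is a point or the intersection $T_\xi\cap T_c$. So any two of its points span a shared segment. Fix $u_\xi\in r(\xi)$, and put $n_\xi=d(\xi,c)$.

We claim that for every walk $\xi=\xi_0,\dots,\xi_{n-1}$ in $X$ with $n=n_\xi$, the point $r(\xi_{n-1})$ lies in $\pi_c(\xi)$ and spans a shared segment with $u_\xi$. This is clear for $n=1$. For $n\geqslant2$, the trees $T_{\xi_i}$ with $i\leqslant n-3$ miss $T_c$, so they all project to $u_\xi$. Hence $u_\xi$ and $r(\xi_{n-1})$ both lie in $r(\xi_{n-2})$. If $T_{\xi_{n-2}}$ meets $T_c$, then $r(\xi_{n-2})\subseteq\pi_c(\xi)$. Applying this to a geodesic from $\xi$ to $c$, we get $u_\xi\in\pi_c(\xi)$. That settles the remaining case, in which $r(\xi_{n-1})=u_\xi$.

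Suppose a geodesic from $\xi$ to $\zeta$ avoids $c$. If its length is $n_\xi+n_\zeta$, let $\eta$ be its vertex at distance $n_\xi$ from $\xi$. By the claim, $r(\eta)$ meets both $\pi_c(\xi)$ and $\pi_c(\zeta)$. If it is shorter, add backtracking to obtain a walk of length $n_\xi+n_\zeta-2$. Then the claim shows that $\pi_c(\xi)$ meets $\pi_c(\zeta)$. In both cases $c\notin\ch(\xi,\zeta)$. This is Condition~\ref{c:geo}.

By the claim, if $h\in D_c(\xi,\zeta)$, then $[u_\xi,hu_\zeta]$ is a concatenation of three shared segments. For regular $c$, Condition~\ref{c:sc} follows from (R3), applied to $u_\xi^{-1}J_cu_\zeta$. For singular $c$, a non-zero element of $J_c$ has two distinct monomials $h,h'$. One of the segments $[u_\xi,hu_\zeta]$ and $[u_\xi,h'u_\zeta]$ contains an $x$-edge, so Condition~\ref{c:sc} holds again.

\paragraph{$4^{\mathrm o}$ The relations are isolated.}
We assume (R4); for the left-sided axiom, reverse all segments in what follows. Suppose $1\neq g\in N_c\cap H_{c'}$ with $c\ne c'$. The axis of $g$ lies in $T_c\cap T_{c'}$, so both apices are regular, say $c=U$ and $c'=U'$. The tree $K=U\cap U'$ is $g$-invariant. By (b), it contains no rigid segment of $T_c$ or $T_{c'}$. We construct words that violate (R4).

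Take $z\in H_{c'}$ whose axis contains a rigid segment in the positive direction. The projection of $K$ to this axis is bounded, and $z$ does not commute with $g$. Choose $h\in\Sigma_{c'}$ that does not commute with $z$: if $h\ne1$ commutes with $z$, then $ghg^{-1}$ does not. For large $n$, the element $y=z^nhz^{-n}\in\Sigma_{c'}$ is such that the bridge $\beta$ from $K$ to $\Ax(y)$ has $\tau$ disjoint rigid subsegments. Let $t\in K$ be the initial point of $\beta$.

Let $v=yv_0$ be the point of $y\Ax(g)$ nearest to $t$, and put $v'=yg^{-1}v_0$. Let $a$ be the label of $[t,v]$, and let $r_2$ be the label of $[v,v']$. Put $r_1=1$. The word $r_2$ is a small piece, and $ar_2$ is the label of $[t,v']$.

Put $y'=gyg^{-1}$, so that $gv'=y'v_0$. Each of the points $v,\ y'v,\ y'v_0$ is obtained from the previous one by an element of $\Sigma_{c'}$, namely $y'$ and $y'y^{-1}(y')^{-1}$. The first point is separated from $K$ by $\beta$. The other two are separated from $K$ by $g\beta$, which is the bridge from $K$ to $\Ax(y')$; here we use $gt\ne t$. Hence, for every $s\in K$, the labels of $[s,v]$ and $[s,gv']$ are linked.

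Since $g\in N_c$, there are points $t=t_0,\dots,t_l=gt$ of $U$ with $t_{i+1}\in\Sigma_ct_i$. Take an axis in $T_c$ that contains a rigid segment in the positive direction. Choose $u$ so far back on it that $u\notin K$ and every $[u,t_i]$ has $\tau$ disjoint rigid subsegments. Then the labels $m_1$ of $[u,t]$ and $m_2$ of $[u,gt]$ are distinct and linked.

Let $s$ be the point of $K$ nearest to $u$. The words $m_1a$ and $m_2a$ are the labels of $[u,v]$ and $[u,gv]$. These segments meet $U$ in $[u,t]$ and $[u,gt]$, and they meet $U'$ in $[s,v]$ and $[s,gv]$. By (a), these intersections are the maximal occurrences required in (R4). So $s_1=s^{-1}t$ and $s_2=s^{-1}gt$, and the words $s_1ar_1$ and $s_2ar_2$ are linked. But $m_1s_1^{-1}=u^{-1}s=m_2s_2^{-1}$, which contradicts (R4).

Thus the relations are isolated, and Lemma~\ref{l:iso} gives Condition~\ref{c:flat}. The bound on the global dimension follows from Theorem~\ref{t:tor}, since group algebras of free groups are hereditary.
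\end{proof}

\subsection{Two counterexamples}

Let $p$ be a prime and let $C=\langle t\rangle$ be a group of order $p$. Put $H_i=C*F(x_i,y_i)$ for $i=1,2$, and $G=H_1*_CH_2$. The group $G$ is virtually free. It is hyperbolic relative to $\{H_1,H_2\}$, because it is an amalgam over a finite group. So this family is hyperbolically embedded.

\begin{theorem}\label{t:counter}
Let $\operatorname{char}k=p$. For any finite sets $S_i\subseteq H_i$ there are ideals $J_i\subseteq kH_i$ with $J_i\cap kS_i=0$ that together generate the unit ideal of $kG$. Thus neither $(\ast)$ nor the Flatness Axiom can be omitted.
\end{theorem}
\begin{proof}
We drop the index $i$ for a moment. Choose $w\in H$ with $S\cap Sw=\varnothing$, and a word for each $s\in S$. Let $\Omega_0\subseteq H$ be a finite set with $C\Omega_0=\Omega_0$ that contains $s'$ and $s'w$ for all suffixes $s'$ of these words, including the empty one. Embed $\Omega_0$ in a set $\Omega$ of large prime cardinality $\ell\equiv1\pmod p$.

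We extend the partial action of the generators on $\Omega_0$ by left multiplication to permutations of $\Omega$. Let $t$ act with order $p$, with $p+1$ fixed points if $i=1$ and with one fixed point if $i=2$. The partial maps given by $x$ and $y$ have no cycles. So we can extend $y$ to an $\ell$-cycle, and $x$ to the product of an $(\ell-2)$-cycle and a disjoint transposition. Since $\ell$ is an odd prime, $H$ maps onto the symmetric group of $\Omega$.

Let $V\subseteq k\Omega$ be the space of vectors with coordinate sum $0$. The image of $kH$ in $\End V$ contains all operators $v\mapsto(v_a-v_b)(e_{a'}-e_{b'})$, as one sees by multiplying $1-(a'\,b')$ by permutations. These operators span $\End V$, because $p\nmid\ell$. Let $J$ be the kernel of $kH\to\End V$. The vectors $s(e_1-e_w)=e_s-e_{sw}$, $s\in S$, are independent, so $J\cap kS=0$.

The algebra $A_1=kH_1/J_1$ contains the operator $E\colon v\mapsto v_a(e_a-e_b)$, where $a\ne b$ are fixed by $t$. It satisfies $E^2=E=tE=Et\neq0$. For $i=2$, the space $V$ has a basis that is freely permuted by $C$. So $A_2=kH_2/J_2$ contains an element $u$ with $\sum_{j=0}^{p-1}t^jut^{-j}=1$, namely the projection onto a set of orbit representatives. In the quotient of $kG$ by $J_1$ and $J_2$ we obtain
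\[
E=E\Bigl(\sum_{j=0}^{p-1}t^jut^{-j}\Bigr)E=p\,EuE=0 .
\]
Since $A_1$ is simple, this quotient is zero.
\end{proof}

In Theorem~\ref{t:fill}, the sets $S_\lambda$ are chosen for the whole family at once. The next example shows that one cannot fill some subgroups first and then make up for a new subgroup by filling it more deeply. The first filling below is arbitrarily deep for large $j$.

\begin{proposition}\label{p:iter}
Let $\operatorname{char}k=0$, $j\geqslant2$ and $\phi(a)=1+a+\dots+a^{j-1}$. Consider the quotient $Q_1=A_1*A_2$ of $kF(a,b)$, where
\[
A_1=k[a]/\bigl((a-1)\phi(a)^2\bigr),\qquad A_2=k[b]/\bigl((b^j-1)^2\bigr).
\]
Put $w=a^jb^j$. For every polynomial $q$ with $q(1)\neq0$, of any degree, the map $A_1\to Q_1/(q(w))$ is not injective.
\end{proposition}
\begin{proof}
The elements $e=a^j-1$ and $e'=b^j-1$ have square zero. Hence
\[
z=ee'+e'e=w+w^{-1}-2=(w-1)^2w^{-1}
\]
commutes with $e$. Modulo $q(w)$, the element $z$ is invertible, so $1=e(e'z^{-1})+(e'z^{-1})e$. The element $x=\phi(a)^2$ is non-zero in $A_1$, and it satisfies $xe=ex=0$ and $x^2=j^2x$. Multiplying the expression for $1$ by $x$ on both sides gives $x=0$ in the quotient.
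\end{proof}

\section{Table of notations}

\begin{tabular}{lll}
$\Ap$, $H_c$, $J_c$, $A_c$ & apices, stabilizers, relations, local algebras & Section~\ref{s:ax}\\
$I$, $Q$ & the ideal of relations and the quotient of $kG$ & Section~\ref{s:ax}\\
$\pi_x(z)$, $\ch(x,z)$ & directions from $x$ to $z$, the chart & Section~\ref{s:ax}\\
$f(z)$, $\kappa$ & the level of a vertex, a class & Section~\ref{s:chart}\\
$C_i$, $D_i$, $E_i$, $\oA_i$ & data attached to the $i$-th member & Section~\ref{s:chart}\\
$\Ft_n$, $\Dp_n$, $\oT_\kappa$ & filtration, dependencies, graded components & Section~\ref{s:str}
\end{tabular}

\end{document}
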